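\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bL}{\mathbf L}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkP}{\mathfrak P}
\newcommand{\frkO}{\mathfrak O}
\newcommand{\frkf}{\mathfrak f}
\newcommand{\calm}{\mathcal M}
\newcommand{\caln}{\mathcal N}
\newcommand{\lift}{\mathcal A^{(I)}_4}
\newcommand{\SK}{\mathcal I_2}
\newcommand{\Ga}[1]{\varGamma^{(#1)}}
\newcommand{\tp}{{}^t\!}

\newtheorem{theorem}{Theorem}[section]
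\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Harder's conjecture in three cases via root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a primitive form of weight $2k+j-2$ for $\SL_2(\ZZ)$, where $(k,j)=(10,4)$, $(14,4)$ or $(4,24)$. Atobe, Chida, Ibukiyama, Katsurada and Yamauchi proved a congruence in degree four between the Klingen-Eisenstein lift of the Saito-Kurokawa lift of $f$ and a lift of a vector valued cusp form of degree two, and deduced Harder's conjecture for these weights. We give a shorter proof. It rests on a Hecke symmetry of the Siegel Eisenstein series and on its Fourier coefficients at eighteen root lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

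Let $f$ be a primitive form in $S_{2k+j-2}(\SL_2(\ZZ))$, and put $\bL(s,f)=2(2\pi)^{-s}\Gamma(s)L(s,f)$. Harder \cite{Ha} predicted that, modulo a large prime dividing the algebraic part of $\bL(k+j,f)$, the numbers $a(q,f)+q^{k-2}+q^{k+j-1}$ are the eigenvalues of the operators $T(q)$ on a cusp form of weight $(k+j,k)$ for $\Sp_2(\ZZ)$. Chenevier and Lannes \cite{CL} proved this for $(k,j)=(10,4)$ by means of Niemeier lattices. Atobe, Chida, Ibukiyama, Katsurada and Yamauchi \cite{I} strengthened the conjecture to a congruence between two eigenforms of degree four and weight
\[
\bk=(k+j/2,\ k+j/2,\ j/2+4,\ j/2+4).
\]
One is the Klingen-Eisenstein lift $[\SK(f)]^{\bk}$ of the Saito-Kurokawa lift $\SK(f)$. The other is a cuspidal lift $\lift(G)$ of a form $G$ of degree two. Their main results \cite[Section 8]{I} can be stated together as follows; the notation is explained in Sections 2 and 3.

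\begin{theorem}\label{th.main}
Let $(k,j)$ be $(10,4)$, $(14,4)$ or $(4,24)$, and let $f\in S_{2k+j-2}(\SL_2(\ZZ))$ be a primitive form. Let $\frkp$ be a prime ideal of $\QQ(f)$, of residue characteristic $p>2k+j-2$, which divides $\bL(k+j,f)/\bL(k+j/2,f)$. Then there are a Hecke eigenform $G\in S_{(k+j,k)}(\Sp_2(\ZZ))$ and a prime $\frkP$ above $\frkp$ such that:
\begin{itemize}
\item[(1)] $\lift(G)\equiv_{\ev}[\SK(f)]^{\bk}\pmod{\frkP}$;
\item[(2)] for every prime number $q$,
\[
L_q(X,G,\Sp)\equiv L_q(X,f)(1-q^{k-2}X)(1-q^{k+j-1}X)\pmod{\frkP}.
\]
\end{itemize}
There is exactly one such $\frkp$, and $p=41$, $4289$, $97$, respectively.
\end{theorem}

The proof in \cite{I} starts from a pullback formula, with its exact constant, for a Siegel Eisenstein series of degree eight. The formula contains a standard $L$-value of $\SK(f)$. That value is shown to be divisible by $\frkp$ through the period relations of Kohnen-Skoruppa and Kohnen-Zagier and an integrality theorem for products of critical values. A Fourier coefficient of $[\SK(f)]^{\bk}$ is then found by machine from Siegel series of degree six. The sequel \cite{II}, and the Hermitian approach to (2) by Katsurada and Takeda \cite{KT}, cover many more weights. They too start from a Klingen-Eisenstein congruence, and they add vanishing theorems for Selmer groups.

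We use the same Eisenstein series and the same differential operator as \cite{I}, but none of the steps just listed. The restriction to $\HH_4\times\HH_4$ is a $p$-integral bilinear form $K$ on the dual of $M_{\bk}(\Sp_4(\ZZ))$. A short local argument shows that the Hecke operators are self-adjoint for $K$. Let $u$ be the functional which extracts the component along $[\SK(f)]^{\bk}$. Then $K(u,\cdot)$ is an integral eigenform. If its boundary value in degree two vanishes modulo $\frkp$ while the form itself does not, linear algebra gives a congruence, much as in the usual proof of Ramanujan's congruence modulo $691$. We check the first condition at the root lattice $A_2$ and the second at $D_4$. At $D_4$ we evaluate on an isotropic plane, where the differential operator reduces to a power of a determinant. Each sum that arises has at most eight terms and can be evaluated by hand.

Like \cite{I}, we quote the existence of the lift $\lift$ and of the Galois representations, and published dimensions and eigenvalues for a few spaces of cusp forms. The argument is specific to the three cases, since the divisibility by $\frkp$ is verified numerically. The Hecke symmetry is the analogue of one found by Heim \cite{He} in degree two, and our proof uses the open orbit of the doubling method \cite{Ga}. Fourier coefficients of Siegel Eisenstein series at root lattices were used by King \cite{Kin} in the study of unimodular lattices. The passage from (1) to (2) follows \cite[Proposition 10.4.6]{CL} and \cite[Theorem 4.8]{I}, and we include a proof.

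Section 2 fixes conventions. In Section 3 we recall the lifts, determine $\frkp$, and reduce (2) to (1). Section 4 constructs $K$, and Section 5 gives the criterion for a congruence. The Fourier coefficients are computed in Section 6, and the proof is completed in Section 7.

\medskip
{\sc Notation.}
The groups $\Sp_n\subset\GSp_n$ consist of matrices of size $2n$, the similitude is $\nu$, and $\Ga n=\Sp_n(\ZZ)$. Lattices are even, and we identify them with their Gram matrices. Orthogonal sums of root lattices are written as products, such as $A_2A_1^2$. The Kronecker character of discriminant $D$ is $\chi_D$. We put
\[
\kappa=k+j/2,\qquad l=j/2+4,\qquad m=\kappa-l,
\]
so that $\bk=(\kappa,\kappa,l,l)$, and we label the cases as follows.
\[
\begin{array}{c|ccccc}
 &(k,j)&\kappa&l&m&p\\ \hline
\mathrm{(A)}&(10,4)&12&6&6&41\\
\mathrm{(B)}&(14,4)&16&6&10&4289\\
\mathrm{(C)}&(4,24)&16&16&0&97
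\end{array}
\]
In (B) and (C) the weight of $f$ is $30$, and $a(2,f)=4320+96\gamma$, where $\gamma$ is either square root of $51349$. The conjugate of $f$ is denoted by $f'$.

\section{Siegel modular forms}

We realize the representation of $\GL_4$ of highest weight $\bk$ on the polynomials $Q(U)$ in a $2\times4$ matrix $U$ such that $Q(AU)=(\det A)^mQ(U)$ for $A\in\GL_2$. An element $g$ acts by $Q(U)\mapsto(\det g)^lQ(Ug)$. Those $Q$ which have integer coefficients are the integral combinations of products of $m$ maximal minors of $U$, so the integral structure is that of \cite{I}.

Put $\calm=M_{\bk}(\Ga4)$. We write the Fourier expansion of $H\in\calm$ as
\[
H(Z)=\sum_S a(S,H)(U)\exp(\pi\sqrt{-1}\,\mathrm{tr}(SZ)),
\]
where $S$ runs over even positive semidefinite matrices. The forms with integral coefficients make up a lattice $\calm(\ZZ)$ with $\calm(\ZZ)\otimes\CC=\calm$ (cf.\ \cite[Chapter V]{FC}).

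In degree $n$ and weight $(k_1,\dots,k_n)$, a double coset $T=\bigsqcup_i\Ga ng_i$ of similitude $\nu$ acts by
\[
H|T=\nu^{k_1+\dots+k_n-n(n+1)/2}\sum_iH|g_i .
\]
These operators are simultaneously diagonalizable. For an eigenform $H$ we write $\lambda_H(T)$ for the eigenvalues and $L_q(X,H,\Sp)$ for the spinor Euler polynomial. We write
\[
\tau_q(H)=1+\sum_{i=1}^n(\alpha_i+\alpha_i^{-1})
\]
for the trace of its standard Satake parameter at $q$. An element of the rational Hecke algebra is \emph{integral} if it preserves the forms with integral coefficients. The relation $H\equiv_{\ev}H'\pmod{\frkP}$ means that $\lambda_H(T)\equiv\lambda_{H'}(T)\pmod{\frkP}$ for every integral $T$. The operator $T(2)$ is integral up to a power of $2$.

Let $\Phi$ be the Siegel operator. Then $\Phi^2$ maps $\calm$ into
\[
\caln=\begin{cases}S_\kappa(\Ga2)&\text{if }m>0,\\ M_\kappa(\Ga2)&\text{if }m=0.\end{cases}
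\]
By the Zharkovskaya relation (cf.\ \cite[Chapter 4]{An}), there is a homomorphism $T\mapsto T^*$ of Hecke algebras with $\Phi^2(H|T)=(\Phi^2H)|T^*$. On standard Satake parameters it adjoins $q^{\pm(l-3)}$ and $q^{\pm(l-4)}$. In particular,
\begin{equation}\label{eq.zh}
\Phi(H|T(2))=(1+2^{l-4})(\Phi H)|T(2),\qquad T(2)^*=(1+2^{l-4})(1+2^{l-3})T(2).
\end{equation}

\begin{lemma}\label{lem.trace}
In degree $n$ and weight $k_1\ge\dots\ge k_n\ge0$ with $k_1>n$, there is an integral Hecke operator whose eigenvalue on each eigenform $H$ is $q^{k_1-1}\tau_q(H)$.
\end{lemma}

\begin{proof}
Put $d=\diag(q,1,\dots,1)\in\GL_n(\QQ)$, and let $T$ be the double coset of $\diag(d,d^{-1})$. Its eigenvalue is $q^n\tau_q(H)-1$ (cf.\ \cite{Gr}). Its $q+q^2+\dots+q^{2n}$ cosets have representatives $\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ of three kinds:
\begin{itemize}
\item $A\in\GL_n(\ZZ)d\,\GL_n(\ZZ)$ and $B=0$;
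\item $A=D=1$, and $qB$ runs over the symmetric matrices of rank one modulo $q$;
\item $D\in\GL_n(\ZZ)d\,\GL_n(\ZZ)$, and $B$ runs over a group of order $q^{n+1}$ for each $D$.
\end{itemize}
The first two kinds act integrally on Fourier coefficients, because $D^{-1}$ is integral. For the third, the character sum over $B$ is $0$ or $q^{n+1}$, and $D^{-1}$ acts on the representation space with denominator dividing $q^{k_1}$. Hence $q^{k_1-n-1}(T+1)$ has the required properties.
\end{proof}

\section{Harder's conjecture and its enhanced version}

Put $F=\SK(f)\in S_\kappa(\Ga2)$. The eigenvalues of the Klingen-Eisenstein lift $[F]^{\bk}$ are
\[
\lambda(T)=\lambda_F(T^*).
\]
Theorem \ref{th.main} involves $[F]^{\bk}$ only through $\lambda$, so no analytic property of this series will be needed.

The second lift comes from Arthur's multiplicity formula; see \cite[Proposition 5.3]{Du}, which is unconditional by \cite{AMR}. For our $(k,j)$ and each eigenform $G\in S_{(k+j,k)}(\Ga2)$, there is an eigenform $\lift(G)\in S_{\bk}(\Ga4)$ with
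\begin{equation}\label{eq.lift}
L(s,\lift(G),\St)=\zeta(s)L(s+\kappa-1,G,\Sp)L(s+\kappa-2,G,\Sp).
\end{equation}

We first make the hypothesis on $\frkp$ explicit.

\begin{lemma}\label{lem.primes}
The only prime satisfying the hypothesis of Theorem \ref{th.main} is $(41)$ in case $\mathrm{(A)}$, $(4289,\gamma+693)$ in case $\mathrm{(B)}$, and $(97,\gamma-6)$ in case $\mathrm{(C)}$.
\end{lemma}

\begin{proof}
Let $G_a$ be the elliptic Eisenstein series with constant term $\zeta(1-a)/2$ and coefficients $\sigma_{a-1}(n)$. With $\partial=(2\pi\sqrt{-1})^{-1}d/dz$, put
\[
[G_a,G_b]_n=\sum_{i=0}^n(-1)^i\binom{n+a-1}{n-i}\binom{n+b-1}{i}\,\partial^iG_a\,\partial^{n-i}G_b .
\]
Suppose that $f$ has weight $w=a+b+2n$, with $4\le a<b$ even. By the Rankin-Zagier formula \cite{Za}, the Petersson product of $f$ with $[G_a,G_b]_n$ is $\bL(w-1-n,f)\bL(b+n,f)$, up to a non-zero rational factor composed of primes less than $w$.

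In weight $22$ we have $[G_4,G_{10}]_4=-\frac{41}{16}f$ and $[G_6,G_8]_4=\frac7{16}f$. These correspond to $\bL(17,f)\bL(14,f)$ and $\bL(17,f)\bL(12,f)$, which settles (A).

In weight $30$, a cusp form with first coefficients $c_1,c_2$ has $f$-component $c/192\gamma$, where $c=c_2-a(2,f')c_1$. With $\eta=17\gamma-286$ we find:
\[
\begin{array}{c|c|c|c|c}
(a,b,n)&L\text{-values at}&c_1&c_2&c\\ \hline
(6,8,8)&21,\,16&2431/224&205491/7&429\,\eta/7\\
(4,10,8)&21,\,18&-4387/48&-123203&(\gamma-3596)\,\eta/7\\
(8,20,1)&21,\,28&-2910/11&-558720/11&2880\cdot97\,(43-\gamma)/11
\end{array}
\]
The norm of $\gamma-3596$ is $3\cdot7\cdot11\cdot13\cdot4289$, which settles (B). The norms of $43-\gamma$ and $\eta$ are $-2^2\,3^2\,5^3\,11$ and $-3^3\cdot5\cdot7^2\cdot23\cdot97$, and $\eta\in(97,\gamma+6)$. This settles (C).
\end{proof}

From now on we fix a number field containing $\sqrt{-2}$ and all the Hecke eigenvalues that occur, and a prime $\frkP$ of it above $\frkp$. Let $\frkO$ be the ring of integers of the completion at $\frkP$. Congruences are modulo $\frkP$.

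\begin{proposition}\label{prop.harder}
In Theorem \ref{th.main}, assertion $(1)$ implies assertion $(2)$.
\end{proposition}

\begin{proof}
By \eqref{eq.lift} and the description of $T^*$,
\begin{align*}
q^{\kappa-1}\tau_q(\lift(G))&=q^{\kappa-1}+(1+q)\lambda_G(T(q)),\\
q^{\kappa-1}\tau_q([F]^{\bk})&=q^{\kappa-1}+(1+q)\bigl(a(q,f)+q^{k-2}+q^{k+j-1}\bigr).
\end{align*}
By (1) and Lemma \ref{lem.trace}, these are congruent for every $q$.

By \cite{De} and \cite{We}, there are semisimple Galois representations $\bar\rho_f,\bar\rho_G$ over $\overline\FF_p$, unramified outside $p$, in which a geometric Frobenius at $q\ne p$ has reciprocal characteristic polynomial $L_q(X,f)$, respectively $L_q(X,G,\Sp)$. Let $\omega$ be the character sending this Frobenius to $q$, and consider the virtual representation
\[
Y=\bar\rho_G-\bar\rho_f-\omega^{k-2}-\omega^{k+j-1}.
\]
By Chebotarev's theorem, $(1+\omega)Y$ has trace zero. Its multiplicities have absolute value at most $8<p$, so $(1+\omega)Y=0$ by the linear independence of characters. Thus the set of irreducible representations occurring in $Y$ is stable under twisting by $\omega$. Taking determinants shows that an irreducible representation of dimension $d$ has at least $(p-1)/d$ distinct twists. Since $p-1>8$, we get $Y=0$. This proves (2) for $q\ne p$.

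For $q=p$ the congruence above reads $\lambda_G(T(p))\equiv a(p,f)$. The coefficient of $X^2$ in $L_p(X,G,\Sp)$ is $p^{2k+j-3}(1+\tau_p(G))$, which is divisible by $p^{k-2}$ by Lemma \ref{lem.trace}. The coefficients of $X^3$ and $X^4$ are divisible by $p^{2k+j-3}$. So both sides of (2) reduce to $1-a(p,f)X$.
\end{proof}

\section{Restriction of the Siegel Eisenstein series}

\subsection{Siegel's formula}
Let $E$ be the Siegel Eisenstein series of degree $8$ and weight $l$, defined as the value at $s=0$ of the real analytic series. As $l>(8+3)/2$, it is a holomorphic modular form whose coefficients are given by Siegel's product of local densities \cite{Sh}. The coefficient at a semidefinite matrix depends only on the positive definite lattice $M$ obtained by dividing out the radical. We call it $a(M)$; thus $a(0)=1$.

Let $M$ have rank $r\ge1$ and determinant $\Delta$. For a prime $q$, let $t$ be the dimension of the radical of the quadratic form $(v,v)/2$ on $M/qM$. For $q=2$, this radical consists of the isotropic vectors in the bilinear radical. Put $\epsilon=0$ if the quotient by the radical has odd dimension. Otherwise put $\epsilon=1$ or $-1$ according as the quotient is split or not. The density of primitive representations of $M$ by $l$ hyperbolic planes over $\ZZ_q$ is
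\[
(1-q^{-l})(1+\epsilon q^{(r+t)/2-l})\prod_{1\le i<(r+t)/2}(1-q^{2i-2l})
\]
(cf.\ \cite[\S\S1.3, 5.6]{Kit}). If $r$ is even, write $(-1)^{r/2}\Delta=D\frkf^2$ with $D$ a fundamental discriminant or $1$, and put $\chi=\chi_D$. If $r$ is odd, put $\chi=0$. Define
\[
w(M)=\begin{cases}\frkf^{2l-r-1}L(1+r/2-l,\chi)&(r\text{ even}),\\ (-1)^{(r^2-1)/8}(\Delta/2)^{l-(r+1)/2}&(r\text{ odd}).\end{cases}
\]
Put $\beta_q(M)=1$ if $t=0$, and otherwise
\[
\beta_q(M)=(1-\chi(q)q^{r/2-l})(1+\epsilon q^{(r+t)/2-l})\prod_{r/2<i<(r+t)/2}(1-q^{2i-2l}).
\]
After the functional equations of $\zeta(s)$ and $L(s,\chi)$ are applied, Siegel's formula reads
\begin{equation}\label{eq.siegel}
a(M)=\frac{2^{\lceil r/2\rceil}}{\zeta(1-l)\prod_{1\le i\le r/2}\zeta(1+2i-2l)}\sum_{M'\supset M}w(M')\prod_q\beta_q(M').
\end{equation}
Here $M'$ runs over the even lattices containing $M$ with finite index. We rescale by putting
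\[
b(M)=\tfrac14\zeta(1-l)\zeta(3-2l)\,a(M).
\]

\begin{lemma}\label{lem.int}
All the numbers $b(M)$ are $p$-integral.
\end{lemma}

\begin{proof}
The zeta values in the denominator of \eqref{eq.siegel} are $p$-units: for $l=6$ they are among $\frac1{120},-\frac1{252},\frac1{240},-\frac1{132}$, and for $l=16$ this holds because $97$ is a regular prime greater than $2l$. The values $L(1+r/2-l,\chi)$ are $p$-integral by the generalized von Staudt-Clausen theorem, since $p>2l+1$.

It remains to treat $\beta_p$. Put $h=2l-r-1$. For odd $r$ the denominator of $\beta_p$ divides $p^{th/2}$. For even $r$ it divides $p^{\lceil t/2\rceil h}$, and it divides $p^{\lfloor t/2\rfloor h}$ if $p\mid D$. Since $p^t\mid\Delta$, it is cleared by $(\Delta/2)^{h/2}$ or $\frkf^h$, respectively.
\end{proof}

\subsection{Differential operators}
For a symmetric matrix $B=\left(\begin{smallmatrix}S&R\\ \tp R&S'\end{smallmatrix}\right)$ with blocks of size $2$, put
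\[
x=\det R,\qquad y=\det S\det S',\qquad z=\det B.
\]
We define polynomials $P_m(B)=P_m(x,y,z)$, with $P_0=1$. Positive $m$ occurs only for $l=6$, and there we put
\[
\sum_{m\ge0}P_mt^m=\Bigl(\frac{2}{\Delta_0+\sqrt{\Delta_0^2-4zt^2}}\Bigr)^{7/2}\frac1{\sqrt{\Delta_0^2-4zt^2}},\qquad \Delta_0=1-2xt+yt^2 .
\]
The binomial series $\sum_c\binom{2c+\alpha}{c}X^c=2^\alpha(1+\sqrt{1-4X})^{-\alpha}(1-4X)^{-1/2}$ gives
\begin{gather}
P_m=\sum_{a+2b+2c=m}\frac{(-1)^b\,(2m-2b+7)!!}{2^{b+c}\,(2c+7)!!\,a!\,b!\,c!}\,x^ay^bz^c,\label{eq.P}\\
P_m(x,0,x^2)=\binom{2m+7}{m}x^m.\label{eq.iso}
\end{gather}

We use two results of Ibukiyama \cite{Ib}. First, if $B$ is the Gram matrix of the rows of two $2\times2l$ matrices $X,X'$, then $P_m(B)$ is pluriharmonic in each of $X$ and $X'$. Second, let a polynomial on symmetric matrices of size $8\le2l$ be pluriharmonic in the same sense for the partition $4+4$, and equivariant for a representation $\rho\otimes\rho$ of $\GL_4\times\GL_4$. Then the associated differential operator, followed by restriction to $\HH_4\times\HH_4$, intertwines the action of $\Sp_4(\RR)\times\Sp_4(\RR)$ in weight $l$ with its action in weight $\det^l\rho\otimes\det^l\rho$.

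Pluriharmonicity is preserved by the linear substitutions $X\mapsto UX$ and $X'\mapsto VX'$, where $U,V$ are $2\times4$ matrices. So we obtain from $E$ an element $K\in\calm\otimes\calm$ whose Fourier coefficient at $(S,S')$ is
\begin{equation}\label{eq.K}
\sum_R b\begin{pmatrix}S&R\\ \tp R&S'\end{pmatrix}
P_m\begin{pmatrix}US\,\tp U&UR\,\tp V\\ V\,\tp R\,\tp U&VS'\,\tp V\end{pmatrix}.
\end{equation}
The sum is over the integral $R$ for which the first matrix is positive semidefinite. The tensor $K$ is symmetric, and it is $p$-integral by Lemma \ref{lem.int} and \eqref{eq.P}.

\subsection{Hecke symmetry}

\begin{proposition}\label{prop.sym}
For every Hecke operator $T$ we have $K|(T\otimes1)=K|(1\otimes T)$.
\end{proposition}

\begin{proof}
We may assume that $T$ is a double coset at a prime $q$. Let $J$ be the group of pairs $(g_1,g_2)\in\GSp_4\times\GSp_4$ with equal similitudes, embedded in $\GSp_8$ as usual. Let $T_1,T_2$ be double cosets of $\PGSp_4(\QQ_q)$ whose similitudes have valuations of the same parity. Choosing coset representatives with one common similitude, we let $T_1\otimes T_2$ act on spherical functions on $\PGSp_8(\QQ_q)$ as a sum of right translations by elements of $J(\QQ_q)$.

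The adelic Eisenstein series is formed from a section whose factor $\varphi$ at $q$ is right invariant under $\GSp_8(\ZZ_q)$ and satisfies
\[
\varphi\Bigl(\begin{pmatrix}A&B\\0&D\end{pmatrix}g\Bigr)=|\det A/\det D|_q^{\,s+l/2}\varphi(g).
\]
We claim that $(T_1\otimes T_2)\varphi$ depends only on the product $T_1T_2$.

The Lagrangian subspaces of $\QQ_q^8\oplus\QQ_q^8$ which are transverse to both summands form a dense open $J(\QQ_q)$-orbit. Our functions are locally constant, so it suffices to prove the claim over this orbit. Let $g_0$ represent the graph of $\varepsilon=\diag(1_4,-1_4)$. The stabilizer of the graph consists of the pairs $(g,\varepsilon g\varepsilon)$. Such a pair acts on the graph with determinant $\nu(g)^4$, so $\det A/\det D=1$ for it. Therefore
\[
\varphi(g_0\cdot(g_1,g_2))=\psi(g_1^{-1}\varepsilon g_2\varepsilon)
\]
with a function $\psi$ on $\Sp_4(\QQ_q)$ that is bi-invariant under $\Sp_4(\ZZ_q)$. By the Cartan decomposition we may regard $\psi$ as a bi-invariant function on $\PGSp_4(\QQ_q)$, supported where $\nu$ has even valuation. Now $T_1$ and $T_2$ act on $\psi$ by left and right convolution. Each double coset is its own inverse and is fixed by $\varepsilon$, and convolution of bi-invariant functions is commutative. This proves the claim.

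It follows that
\[
(T\otimes1-1\otimes T)^2=T^2\otimes1-2\,T\otimes T+1\otimes T^2
\]
annihilates $\varphi$. It then annihilates the Eisenstein series for large $\mathrm{Re}(s)$, and hence at $s=0$. In classical terms this is a linear relation among translates of $E$ by elements of $J(\QQ)$ of positive similitude. The differential operator commutes with these translations, and the classical normalizing factor is the same for all three terms. So $(T\otimes1-1\otimes T)^2$ annihilates $K$. Since $T\otimes1-1\otimes T$ is diagonalizable on $\calm\otimes\calm$, it annihilates $K$ too.
\end{proof}

\section{Congruence for Klingen-Eisenstein lifts}

We need a little information on $F$.

\begin{lemma}\label{lem.F}
The form $F$ can be normalized to have coefficients in $\frkO$ and $a(A_2,F)=1$. In cases $\mathrm{(B)}$ and $\mathrm{(C)}$ we then have $a(A_1^2,F)=-(103+\gamma)/21$. In all cases $\lambda(T(2))$ is a simple root modulo $\frkP$ of the characteristic polynomial of $T(2)^*$ on $\caln$.
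\end{lemma}

\begin{proof}
Let $\chi_{10},\chi_{12}$ be Igusa's cusp forms, normalized to have coefficient $1$ at $A_2$; they are integral. In case (A) the space $\caln$ is spanned by $\chi_{12}$, and there is nothing more to prove.

The space $S_{16}(\Ga2)$ is spanned by $E_6\chi_{10}$ and $E_4\chi_{12}$. By the tables in \cite{EZ}, their Fourier-Jacobi coefficients of index one have $(c(3),c(4),c(12))=(1,-2,14848)$ and $(1,10,-9344)$. Here $c(3)$ and $c(4)$ are the coefficients at $A_2$ and $A_1^2$. So $c(12)=10816\,c(3)-2016\,c(4)$ on the whole space. For $F$, the Hecke relation at $2$ is $c(12)=(a(2,f)+2^{14})c(3)$. This gives the stated ratio, and shows that $F$ is an $\frkO$-linear combination of the two generators.

The factors in \eqref{eq.zh} are $p$-units, so it remains to consider $T(2)$. Its eigenvalues on $S_{16}(\Ga2)$ are $53472\pm96\gamma$, which are incongruent. In case (C) they reduce to $19$ (for $F$) and $31$. The other two eigenvalues on $M_{16}(\Ga2)$, namely $(1+2^{14})(1+2^{15})$ and $216(1+2^{14})$, reduce to $39$ and $18$.
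\end{proof}

Put $\calm(\frkO)=\calm(\ZZ)\otimes\frkO$. By a \emph{functional} we mean an $\frkO$-linear map $\calm(\frkO)\to\frkO$. Contracting $K$ with functionals $u,\delta$ gives forms $K(u,\cdot),K(\cdot,\delta)\in\calm(\frkO)$ and a number $K(u,\delta)\in\frkO$. For a lattice $S$ of rank at most two, let $[S]$ be the functional $H\mapsto a(S,\Phi^2H)$, where $S$ is padded with zeros if necessary. We drop the brackets inside $K$.

\begin{proposition}\label{prop.crit}
Let $u$ be an $\frkO$-linear combination of functionals $[S]$ such that $u(H|T)=\lambda(T)u(H)$ for all $H$ and $T$. Suppose that, for some functional $\delta$,
\[
K(u,A_2)\equiv0,\qquad K(u,\delta)\not\equiv0\pmod{\frkP}.
\]
Then there is an eigenform $H\in\calm$ with $\Phi^2H=0$ and $H\equiv_{\ev}[F]^{\bk}\pmod{\frkP}$.
\end{proposition}

\begin{proof}
The integral Hecke operators generate a finite commutative $\frkO$-algebra of endomorphisms of $\calm(\frkO)$, which is a product of local rings. Let $e$ be the idempotent of the factor determined by $\lambda$ modulo $\frkP$, and put $N=e\calm(\frkO)$. Every eigenform belonging to $N$ is congruent to $[F]^{\bk}$. The kernel of $\Phi^2$ is Hecke stable, so it suffices to show that $\Phi^2$ is not injective on $N$. By Lemma \ref{lem.F} we have $\Phi^2N\subset\frkO F$. Hence, if $\Phi^2$ were injective, $N$ would have rank at most one.

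Assume this. By Proposition \ref{prop.sym}, the form $H_1=K(u,\cdot)$ has eigenvalues $\lambda$, so it lies in $N$. It generates $N$, since $\delta(H_1)$ is a unit. Moreover $\Phi^2H_1=K(u,A_2)F\equiv0$, and so $u(N)\subset\frkP$. But $H_2=eK(\cdot,\delta)$ lies in $N$, and $u(H_2)=K(u,\delta)$ is a unit. This is a contradiction.
\end{proof}

\section{Fourier coefficients at root lattices}

\subsection{The numbers $b(M)$}
Put $z_i=\zeta(i-2l)$. Formula \eqref{eq.siegel} gives the following table. Entries that we do not use are omitted.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|l|r|r}
M&b(M)&l=6&l=16,\ \mathrm{mod}\ 97\\ \hline
0&\zeta(1-l)z_3/4&&2\\
A_1&z_3/2&&71\\
A_2&L(2-l,\chi_{-3})/2&1/3&51\\
A_1^2&L(2-l,\chi_{-4})/2&&28\\
A_3&1-2^{l-2}&-15&10\\
A_2A_1&1-3^{l-2}&-80&5\\
A_1^3&1-2^{2l-4}&&17\\
A_4&L(3-l,\chi_5)/z_5&480&44\\
A_3A_1&L(3-l,\chi_8)/z_5&2640&55\\
A_2A_1^2&L(3-l,\chi_{12})/z_5&11040&27\\
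D_4&(1-2^{l-3})(1-2^{l-2})\zeta(3-l)/z_5&210&78\\
A_2^2&(1-3^{l-3})(1-3^{l-2})\zeta(3-l)/z_5&4160&\\
D_5&2(1-2^{l-3})/z_5&-16\cdot210&65\\
D_4A_1&2(1-2^{2l-6})/z_5&&15\\
E_6&2L(4-l,\chi_{-3})/z_5z_7&128\cdot210&24\\
D_6&2L(4-l,\chi_{-4})/z_5z_7&288\cdot210&68\\
D_5A_1&2L(4-l,\chi_{-8})/z_5z_7&&11\\
D_4A_1^2&(1+2^{2l-7})\,b(D_6)&&29
\end{array}
\]
Only $D_4A_1^2$ has proper even overlattices; there are three, all of type $D_6$. The factors $\beta_q\ne1$ come from the following triples $(q,t,\epsilon)$:
\[
\begin{array}{c|c|c|c|c|c}
A_3,\ D_5&A_2A_1&A_1^3,\ D_4A_1&D_4&A_2^2&D_4A_1^2\\ \hline
(2,1,-1)&(3,1,-1)&(2,2,0)&(2,2,-1)&(3,2,-1)&(2,3,0)
\end{array}
\]
The column for $l=16$ uses these residues of $L(1-n,\chi)=-B_{n,\chi}/n$ modulo $97$:
\begin{align*}
\zeta(-n)&\equiv8,\ 67,\ 34,\ 33,\ 45&&(n=13,15,25,27,29),\\
L(-14,\chi_D)&\equiv5,\ 56&&(D=-3,-4),\\
L(-13,\chi_D)&\equiv94,\ 69,\ 18&&(D=5,8,12),\\
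L(-12,\chi_D)&\equiv78,\ 27,\ 60&&(D=-3,-4,-8).
\end{align*}

\subsection{Coefficients on the boundary}
Let $S$ be $A_2$ or $A_1^2$, with off-diagonal entry $1$ or $0$, and let $S'$ be a root lattice. To apply $[S]$ in \eqref{eq.K}, we pad $S$ with zeros and take $U=(1_2\ 0)$. The matrices $R$ then correspond to the pairs $(v,w)$ in the dual lattice of $S'$ for which $S-\mathrm{Gram}(v,w)$ is positive semidefinite. The whole matrix has determinant $\det S'\cdot\det(S-\mathrm{Gram}(v,w))$, and it defines a lattice $M$ generated by roots. For $S=A_1$ there is a single vector $v$.

The vectors of norm at most $2$ in the dual of $A_2$ are zero, six vectors of norm $2/3$, and the six roots. Sorting the pairs by their inner products, and using \eqref{eq.P}, we obtain the following. For $(S,S')=(A_2,A_2)$, where $y=9$:
\[
\begin{array}{c|rrrrr}
M&A_2&A_3&D_4&A_4&A_2^2\\ \hline
\text{number of }R&12&36&12&18&1\\
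(x^2,z)&(9,0)&(1,0)&(1,4)&(0,5)&(0,9)\\
P_6&2189187&25311&2001&749&729\\
P_{10}&2583866142&-131274&125226&-50391&59049
\end{array}
\]
For $(S,S')=(A_1^2,A_2)$, where $y=12$:
\[
\begin{array}{c|rrrrrr}
M&A_2A_1&A_3&D_4&A_4&A_3A_1&A_2A_1^2\\ \hline
\text{number of }R&12&24&12&24&12&1\\
(x^2,z)&(0,0)&(4,0)&(0,4)&(1,5)&(0,8)&(0,12)\\
P_{10}&-21266388&33606144&540672&-264795&3732&248832
\end{array}
\]
The number $K(S,S')$ is the sum over the columns of $(\text{number of }R)\cdot b(M)\cdot P_m$. Thus in case (A)
\begin{equation}\label{eq.bA}
K(A_2,A_2)=9635328=2^9\cdot3^3\cdot17\cdot41,
\end{equation}
and in case (B)
\begin{equation}\label{eq.bB}
K(A_2,A_2)=12^4\cdot507918,\qquad K(A_1^2,A_2)=12^4\cdot457895.
\end{equation}

In case (C) we have $P_m=1$ and $K(0,S')=b(S')$. Listing the dual vectors of norm at most $2$ gives
\begin{equation}\label{eq.A1}
\begin{aligned}
K(A_1,A_1)&=2b(A_1)+2b(A_2)+b(A_1^2),\\
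K(A_1,A_2)&=6b(A_2)+6b(A_3)+b(A_2A_1),\\
K(A_1,A_1^2)&=4b(A_1^2)+4b(A_3)+4b(A_2A_1)+b(A_1^3).
\end{aligned}
\end{equation}

\subsection{Coefficients at $D_4$}
Give the quaternions, with standard basis $1,e_1,e_2,e_3$, the form $(v,w)=\mathrm{Re}(v\bar w)$, and extend it bilinearly to their complexification. The Hurwitz order is the dual of its sublattice $D_4$ of elements of even norm. It has $24$ elements of each of the norms $1$, $2$ and $4$.

Put $\theta=\sqrt{-2}$ and $\xi=e_1+e_2+\theta e_3$, so that $\xi\bar\xi=0$. Let $V_0$ be the $2\times4$ matrix of the coordinates of $\xi$ and $\xi e_1$ in a basis of $D_4$. We define the functional
\[
\delta(H)=\binom{2m+7}{m}^{-1}a(D_4,H)(V_0).
\]
The binomial coefficient is a $p$-unit, and $V_0$ has entries in $\frkO$.

The alternating form $\langle v,w\rangle=(\xi v,w)=(\xi,w\bar v)$ is degenerate, so its Pfaffian vanishes. Since $\langle1,e_1\rangle=1$, the matrix $R$ attached to $(v,w)$ satisfies
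\[
\det(UR\,\tp V_0)=\langle1,v\rangle\langle e_1,w\rangle-\langle e_1,v\rangle\langle1,w\rangle=\langle v,w\rangle .
\]
The plane spanned by $\xi$ and $\xi e_1$ is isotropic, so $y=0$ and $z=x^2$ in \eqref{eq.K}. By \eqref{eq.iso},
\begin{equation}\label{eq.delta}
K(S,\delta)=\sum_{(v,w)}b(M)\,(\xi,w\bar v)^m .
\end{equation}

Fix $v$ of norm $1$ or $2$. As $w$ runs over the elements of norm $1$ or $2$, the product $w\bar v$ runs once over all elements of the corresponding norm. Its real part is $(v,w)$, and only its pure part enters $(\xi,w\bar v)$. This gives the following list. The pure part is equidistributed over the signed permutations of the vector shown.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|c|c|r|l|c}
S&\text{norms of }v,w&(v,w)&\text{number}&M&\text{pure part}\\ \hline
A_2&2,2&1&192&D_4&(1,1,1)\\
&2,1\text{ or }1,2&1&288&D_5&(1,0,0)\\
&1,1&0&144&D_5&(1,0,0)\\
&1,1&1/2&192&E_6&\frac12(1,1,1)\\ \hline
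A_1^2&2,2&0&144&D_4&(2,0,0)\\
&2,1\text{ or }1,2&0&576&D_5&(1,1,0)\\
&1,1&0&144&D_6&(1,0,0)\\
&1,1&\pm1/2&384&E_6&\frac12(1,1,1)
\end{array}
\]
In the remaining pairs $v$ and $w$ are linearly dependent, and these contribute only if $m=0$. For $S=A_1^2$ they give each of $D_5$, $D_4A_1$, $D_5A_1$ exactly $48$ times, and $D_4A_1^2$ once.

Let $m>0$, and put $r_m=\mathrm{Re}\bigl((1+\theta)^m\bigr)$, so that $r_6=23$ and $r_{10}=-241$. The mean values of $(\xi,\cdot)^m$ over the signed permutations of $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$ are
\[
\mu_1=\frac{2+\theta^m}3,\qquad \mu_2=\frac{2^m+4r_m}6,\qquad \mu_3=\frac{\theta^m(1+r_m)}2 .
\]
They equal $-2,26,-96$ for $m=6$, and $-10,10,3840$ for $m=10$. For $l=6$, formula \eqref{eq.delta} becomes
\begin{align*}
K(A_2,\delta)/210&=192\mu_3-16\cdot432\,\mu_1+128\cdot192\cdot2^{-m}\mu_3,\\
K(A_1^2,\delta)/210&=144\cdot2^m\mu_1-16\cdot576\,\mu_2+288\cdot144\,\mu_1+128\cdot384\cdot2^{-m}\mu_3 .
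\end{align*}
Therefore
\begin{equation}\label{eq.dAB}
\bigl(K(A_2,\delta),\,K(A_1^2,\delta)\bigr)=
\begin{cases}-210\cdot2^9\cdot3^4\cdot(1,10)&\text{in case (A)},\\ 210\cdot2^9\cdot3^3\cdot65\cdot(1,-2)&\text{in case (B)}.\end{cases}
\end{equation}
In case (C) we have $K(0,\delta)=b(D_4)$ and
\begin{equation}\label{eq.dC}
\begin{aligned}
K(A_1,\delta)&=24b(D_4)+24b(D_5)+b(D_4A_1),\\
K(A_1^2,\delta)&=144b(D_4)+624b(D_5)+144b(D_6)+384b(E_6)\\
&\qquad+48b(D_4A_1)+48b(D_5A_1)+b(D_4A_1^2).
\end{aligned}
\end{equation}

\begin{remark}
Known spaces of cusp forms provide checks on these lists. For $l=6$ and $m=2$ they give $K(A_2,A_2)=0$, in agreement with $S_8(\Ga2)=0$. For $m=4$ and $m=6$ they give $K(A_1^2,\delta)/K(A_2,\delta)=-2$ and $10$, which are the ratios for Igusa's cusp forms of weights $10$ and $12$.
\end{remark}

\section{Main results}

\begin{proposition}\label{prop.cong}
In each of the three cases there is an eigenform $H\in\calm$ with $\Phi^2H=0$ and $H\equiv_{\ev}[F]^{\bk}\pmod{\frkP}$.
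\end{proposition}

\begin{proof}
We apply Proposition \ref{prop.crit} with the functional $\delta$ of Section 6.3.

(A) Since $\caln=\CC F$, we may take $u=[A_2]$. The two conditions hold by \eqref{eq.bA} and \eqref{eq.dAB}.

(B) Put
\[
u_0=[A_1^2]+\frac{103-\gamma}{21}[A_2].
\]
Regarded as a linear form on $\caln$, it vanishes on $\SK(f')$ and not on $F$, by Lemma \ref{lem.F}. So we may take $u=u_0$. As $\gamma\equiv-693$, formulas \eqref{eq.bB} and \eqref{eq.dAB} give
\begin{align*}
21\cdot12^{-4}K(u,A_2)&\equiv21\cdot457895+796\cdot507918=4289\cdot96507\equiv0,\\
21\,K(u,\delta)&=(61-\gamma)K(A_2,\delta)\equiv754\,K(A_2,\delta)\not\equiv0 .
\end{align*}

(C) The second table of Section 6.2, together with \eqref{eq.A1} and \eqref{eq.dC}, gives the following values of $K$ modulo $97$.
\[
\begin{array}{c|cccc}
&0&A_1&A_2&\delta\\ \hline
0&2&71&51&78\\
A_1&71&78&80&52\\
A_1^2&28&92&69&6
\end{array}
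\]
Let $W\subset\caln$ be the span of $\Phi^2K(0,\cdot)$ and $\Phi^2K(A_1,\cdot)$. The combinations of $[0]$ and $[A_1]$ are the functionals that factor through $\Phi^3\colon\calm\to M_{16}(\SL_2(\ZZ))$, so they form a Hecke stable space. By Proposition \ref{prop.sym}, $W$ is stable under all $T^*$. The upper left $2\times2$ block of the table has determinant $62\not\equiv0$. Hence $\caln=W\oplus S_{16}(\Ga2)$, and there are unique $c_0,c_1\in\frkO$ such that
\[
u=c_0[0]+c_1[A_1]+u_0
\]
vanishes on $W$. Its kernel on $\caln$ is $W\oplus\CC\,\SK(f')$, so $u$ transforms by $\lambda$.

Since $\gamma\equiv6$, we have $u_0\equiv[A_1^2]$. The combination of the three rows of the table with coefficients $67,51,1$ is
\[
(3783,\ 8827,\ 7566,\ 7884)\equiv(0,0,0,27)\pmod{97}.
\]
The first two entries show that $(c_0,c_1)\equiv(67,51)$. The last two then say that $K(u,A_2)\equiv0$ and $K(u,\delta)\equiv27$.
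\end{proof}

To identify $H$ we use the same published data as \cite{I}.

\begin{itemize}
\item[(D1)] (Ta\"ibi \cite{Ta} and the accompanying tables.) The space $S_{(k+j,k)}(\Ga2)$ has dimension $1,2,1$ in cases (A), (B), (C). In cases (A) and (B), the space $S_{\bk}(\Ga4)$ has dimension $1$ and $2$, respectively, and $S_{(\kappa,\kappa,6)}(\Ga3)=0$.
\item[(D2)] (\cite{PY}, \cite{PRY}, \cite{IKPY}; the numbers are also listed in \cite[Section 8]{I}.) Put $\gamma_1=\sqrt{18209}$. The space $S_{16}(\Ga4)$ has dimension $7$, and the eigenvalues of $T(2)$ on it are
\begin{gather*}
12960(67989\pm443\gamma_1),\qquad -230400(1703\pm9\gamma_1),\\
1175040(557\pm\gamma),\qquad 230400000 .
\end{gather*}
The space $S_{16}(\Ga3)$ has dimension $3$, and the eigenvalues of $T(2)$ on it are $4414176\pm23328\gamma_1$ and $-115200$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th.main}]
The last assertion is Lemma \ref{lem.primes}. By Proposition \ref{prop.harder}, it suffices to show that the form $H$ of Proposition \ref{prop.cong} has the eigenvalues of some $\lift(G)$. Note that $\Phi H$ is a cusp form, possibly zero.

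In cases (A) and (B), (D1) shows that $H$ is a cusp form. By \eqref{eq.lift}, the lift of $G$ determines the Euler factors of $G$, and these determine $G$ up to a scalar by multiplicity one \cite[Corollary 8.5.4]{CL}. So the lifts of an eigenbasis of $S_{(k+j,k)}(\Ga2)$ have distinct systems of eigenvalues. By (D1) they form a basis of $S_{\bk}(\Ga4)$, and $H$ is a multiple of one of them.

In case (C) we have $\lambda(T(2))\equiv(1+2^{12})(1+2^{13})\cdot19\equiv71$. Also $\gamma\equiv6$, and we may choose $\gamma_1\equiv19$. If $\Phi H\ne0$, then \eqref{eq.zh} and (D2) give $\lambda_H(T(2))\equiv52$ or $4$, which is impossible. So $H$ is a cusp form. The seven eigenvalues on $S_{16}(\Ga4)$ reduce to
\[
73,\ 50,\ 1,\ 15,\ 51,\ 73,\ 71.
\]
Hence $H$ is the eigenform with eigenvalue $230400000$.

Let $G$ span $S_{(28,4)}(\Ga2)$. Its eigenvalues are rational, so the standard Euler factors of $\lift(G)$ are rational. In terms of the Satake parameters at $2$,
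\[
\lambda_{\lift(G)}(T(2))^2=2^{54}\prod_{i=1}^4(2+\alpha_i+\alpha_i^{-1}),
\]
and this number is therefore rational. Among the seven eigenvalues, only $230400000$ has a rational square. Thus $H$ is a multiple of $\lift(G)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} A. N. Andrianov, \emph{Quadratic forms and Hecke operators}, Springer, 1987.
\bibitem{AMR} N. Arancibia, C. M{\oe}glin and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. 27 (2018).
\bibitem{I} H. Atobe, M. Chida, T. Ibukiyama, H. Katsurada and T. Yamauchi, \emph{Harder's conjecture I}, arXiv:2109.10551.
\bibitem{II} H. Atobe, M. Chida, T. Ibukiyama, H. Katsurada and T. Yamauchi, \emph{Harder's conjecture II}, arXiv:2306.07582.
\bibitem{CL} G. Chenevier and J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.
\bibitem{De} P. Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki 1968/69, exp. 355.
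\bibitem{Du} N. Dummigan, \emph{Lifting puzzles and congruences of Ikeda and Ikeda-Miyawaki lifts}, J. Math. Soc. Japan 69 (2017), 801--818.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{Ga} P. Garrett, \emph{Pullbacks of Eisenstein series; applications}, in: Automorphic forms of several variables, Birkh\"auser, 1984.
\bibitem{Gr} B. Gross, \emph{On the Satake isomorphism}, in: Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998.
\bibitem{Ha} G. Harder, \emph{A congruence between a Siegel and an elliptic modular form}, in: The 1-2-3 of modular forms, Springer, 2008.
\bibitem{He} B. Heim, \emph{A strong symmetry property of Eisenstein series}, arXiv:0801.1810.
\bibitem{Ib} T. Ibukiyama, \emph{On differential operators on automorphic forms and invariant pluri-harmonic polynomials}, Comment. Math. Univ. St. Pauli 48 (1999), 103--118.
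\bibitem{IKPY} T. Ibukiyama, H. Katsurada, C. Poor and D. S. Yuen, \emph{Congruences to Ikeda-Miyawaki lifts and triple $L$-values of elliptic modular forms}, J. Number Theory 134 (2014).
\bibitem{KT} H. Katsurada and N. Takeda, \emph{Harder's conjecture and Hermitian automorphic forms}, arXiv:2606.30063.
\bibitem{Kin} O. D. King, \emph{A mass formula for unimodular lattices with no roots}, Math. Comp. 72 (2003).
\bibitem{Kit} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Univ. Press, 1993.
\bibitem{PRY} C. Poor, N. C. Ryan and D. S. Yuen, \emph{Lifting puzzles in degree four}, Bull. Aust. Math. Soc. 80 (2009).
\bibitem{PY} C. Poor and D. S. Yuen, \emph{Computations of spaces of Siegel modular cusp forms}, J. Math. Soc. Japan 59 (2007).
\bibitem{Sh} G. Shimura, \emph{On Eisenstein series}, Duke Math. J. 50 (1983); see also \emph{Arithmeticity in the theory of automorphic forms}, Amer. Math. Soc., 2000, \S\S16--17.
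\bibitem{Ta} O. Ta\"ibi, \emph{Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017); tables at \texttt{otaibi.perso.math.cnrs.fr/dimtrace}.
\bibitem{We} R. Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque 302 (2005).
\bibitem{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.
\end{thebibliography}

\end{document}
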